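\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}

\title{The embedding problem \\ for the Jiang-Su algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which $C^*$-algebras embed into the norm ultrapower $\JS_\omega$
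of the Jiang-Su algebra.
We give an explicit unital simple exact stably projectionless $C^*$-algebra
which does not embed, although its unique trace is Connes embeddable.
The proof uses no complexity theory,
which answers a question of Goldbring and Hart.
We also construct an MF algebra
which is contained in a stably projectionless $C^*$-algebra
and has no non-zero homomorphism to $\JS_\omega$.
In the positive direction,
the reduced $C^*$-algebra of a virtually compact special group
embeds into $\JS_\omega$ if and only if the group is torsion free.
This covers all closed hyperbolic $3$-manifold groups.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $A$ be a unital separable $C^*$-algebra and
let $\JS$ be the Jiang-Su algebra \cite{JS}.
This paper concerns the problem of deciding
whether $A$ embeds into the norm ultrapower $\JS_\omega$,
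that is, whether the norm relations of $A$ can be solved approximately in $\JS$.
Two conditions are evidently necessary.
First, $\JS$ is contained in the universal UHF algebra $Q$,
and so $A$ must be MF in the sense of B. Blackadar and E. Kirchberg \cite{BK}.
Second, $\JS_\omega$ is stably projectionless,
meaning that every projection in a matrix algebra over it
is equivalent to a scalar one.
So $A$ must be contained in a stably projectionless algebra.
We prove that these two conditions together are not sufficient
(Theorem \ref{MFexample}),
and we give a concrete simple stably projectionless algebra
which does not embed (Theorem \ref{explicit}).
We also solve the problem for the reduced $C^*$-algebras
of all virtually compact special groups (Theorem \ref{special}).

Several classes of algebras are known to embed.
B. Bouwen and J. Pi \cite{BP} treated cones and certain continuous fields.
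By the work of J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White
\cite{CGSTW}, a nuclear algebra satisfying the UCT embeds into $\JS$ itself
when it has a faithful trace which is integer valued on $K_0$.
N. Ozawa \cite{O} proved that $\JS$ is selfless in the sense of L. Robert
\cite{Rself}, and this implies that
the reduced $C^*$-algebras of free groups embed into $\JS_\omega$.
Their MF property is due to U. Haagerup and S. Thorbj{\o}rnsen \cite{HT}.
M. Magee and J. Thomas \cite{MT} extended the MF property to
groups which virtually embed into right-angled Artin groups.
In the negative direction, I. Goldbring and B. Hart \cite[Section 6]{GH} showed
that some unital stably projectionless algebra does not embed into $\JS_\omega$.
Their proof is a computability argument based on
$\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP}, and it exhibits no example.
They asked whether the conclusion can be derived
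from the failure of the Connes embedding problem
by purely operator algebraic techniques.
Recently a full group $C^*$-algebra was found which does not embed unitally
into the ultrapower of any nuclear algebra \cite{OAI}.

Neither of these negative results distinguishes $\JS$ from $Q$.
The first works through the failure of Connes embeddability,
and the algebra in the second is not MF.
We use an obstruction which is present for $\JS$ and absent for $Q$.
A homomorphism $A\to\JS_\omega$ induces a homomorphism
$A\otimes_{\max}\overline A\to(\JS\otimes\overline\JS)_\omega$,
whose target again has no non-trivial projections.
Property (T) can produce a projection in $A\otimes_{\max}\overline A$
even when $A$ has none.
This use of Kazhdan projections in tensor products goes back to
G. Skandalis \cite{Sk} and S. Wassermann \cite{Wa} (see also \cite{HLS}).
It gives the conclusion of Goldbring and Hart
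without even using the failure of the Connes embedding problem.
For the positive result, the main difficulty is
the passage from a subgroup of finite index to the whole group.
For the MF property one simply induces representations,
but in our setting this leads to $M_n(\JS_\omega)$, where $n$ is the index.
We get rid of the matrices by patching homotopies of representations
over a highly connected join.

Section 2 fixes notation and states the results we quote.
In Section 3 we describe the obstruction,
determine all homomorphisms from a Kazhdan group to $U(M_n(\JS_\omega))$
(Theorem \ref{rigid}) and give the explicit example.
Section 4 contains the MF example.
In Section 5 we treat right-angled Artin groups,
and in Section 6 we pass to virtually compact special groups.
As an application we compare $\JS_\omega$ with
ultrapowers of reduced group $C^*$-algebras (Corollary \ref{universal}).

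%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Notations}
Groups are countable and discrete, and a trace means a tracial state.
The symbol $\otimes$ stands for the minimal tensor product,
and $\overline A$ is the conjugate algebra of $A$.
We fix a free ultrafilter $\omega$ on $\N$ and
write $\prod_\omega B_n$ and $B_\omega$ for norm ultraproducts and ultrapowers.
When the algebras carry specified traces,
their ultraproducts and tensor products carry the limit and product traces.
The algebra $C^*_r(G)$ always carries its canonical trace $\tau_G$.

A separable $C^*$-algebra is MF when it embeds into $Q_\omega$.
For a unital algebra the embedding can be taken unital,
because non-zero corners of $Q_\omega$ are isomorphic to $Q_\omega$.
By a diagonal argument, separable subalgebras of
products and ultraproducts of MF algebras are MF.

Following \cite{GH}, we call a unital $C^*$-algebra $A$ stably projectionless
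if every projection in $M_n(A)$ is Murray-von Neumann equivalent
to a projection in $M_n(\C)$, for every $n$.
The algebra $\JS$ is simple and nuclear, has a unique trace and stable rank one,
and satisfies $K_0(\JS)=\Z[1]$ and $\JS\cong\overline\JS\cong\JS\otimes\JS$
(\cite{JS}).
Hence any projection in $M_n(\JS)$, and so any projection in $M_n(\JS_\omega)$,
is unitarily equivalent to a scalar one.
We use three consequences of this.
A projection in $M_n(\JS_\omega)$ of trace zero is zero.
A non-zero homomorphism from a unital algebra to $M_n(\JS_\omega)$
may be regarded as a unital homomorphism to $M_k(\JS_\omega)$ for some $k\leq n$.
A unital homomorphism $M_d\to M_n(\JS_\omega)$ is unitarily conjugate
to one with range in $M_n(\C)$.

\subsection{$\JS$-approximable algebras}

\begin{df}
A unital separable $C^*$-algebra $A$ with a specified trace is
\emph{$\JS$-approximable}
if there is a unital trace preserving homomorphism $A\to\JS_\omega$.
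\end{df}

When the trace is faithful, such a homomorphism is injective.

\begin{lem}\label{perm}
\begin{enumerate}
\item Suppose that $A$ is unital and separable and has
a unital trace preserving homomorphism to $\prod_\omega B_n$,
where each $B_n$ is $\JS$-approximable.
Then $A$ is $\JS$-approximable.
\item If $A$ and $B$ are $\JS$-approximable and $A$ is exact,
then $A\otimes B$ is $\JS$-approximable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix a countable dense unital $\Q[\sqrt{-1}]$-$*$-subalgebra of $A$.
Then $A$ is $\JS$-approximable exactly when,
for any finite subset of this subalgebra and any $\ep>0$,
there is a map to $\JS$ which, on that subset and up to $\ep$,
is contractive and preserves the unit, the algebraic operations and the trace.
Such maps are obtained by composing approximate maps $A\to B_n$ and $B_n\to\JS$.

(2) If $C$ is exact, the canonical map $C\otimes\JS_\omega\to(C\otimes\JS)_\omega$
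is well-defined.
For $C=\JS$ we get $A\otimes\JS\to\JS_\omega\otimes\JS\to(\JS\otimes\JS)_\omega$,
and so $A\otimes\JS$ is $\JS$-approximable.
For $C=A$ we get $A\otimes B\to A\otimes\JS_\omega\to(A\otimes\JS)_\omega$,
and (1) applies.
\end{proof}

We need two known sources of $\JS$-approximable algebras.
The first is the combination of
\cite[Theorem 3]{O} and \cite[Theorem 2.6]{Rself}.

\begin{thm}[{\cite{O,Rself}}]\label{free}
The algebra $C^*_r(\F_\infty)$ is $\JS$-approximable.
\end{thm}

\begin{thm}[{\cite[Corollary C]{CGSTW}}]\label{existence}
Let $A$ be a unital separable nuclear $C^*$-algebra satisfying the UCT and
let $\tau$ be a faithful trace with $\tau(K_0(A))=\Z$.
Then there is a unital trace preserving embedding $A\to\JS$.
\end{thm}

\subsection{Property (T)}\label{T}
Let $G$ be a Kazhdan group with a finite symmetric generating set $S$.
Define a symmetric probability measure $\mu$ on $G$ and $T\in C^*(G)$ by
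\[
T=\sum_{g\in G}\mu(g)g=\frac12+\frac1{2\lvert S\rvert}\sum_{s\in S}s.
\]
There is $\kappa>0$ such that
the spectrum of $T$ lies in $[0,1-\kappa]\cup\{1\}$.
In any representation, the eigenspace of $T$ at $1$ is
the space of invariant vectors.
For each finite dimensional irreducible representation $\sigma$ of $G$
there is a central projection $z_\sigma\in C^*(G)$
which acts in any representation
as the projection onto the $\sigma$-isotypic component,
and $z_\sigma C^*(G)\cong M_{\dim\sigma}$ (\cite[Section 17.2]{BO}).
In particular there are only countably many such $\sigma$.

A representation $\pi$ on $H$ has a non-zero finite dimensional subrepresentation
if and only if $\pi\otimes\overline\pi$ has a non-zero invariant vector.
If it has none, then no state on $B(H)$ is invariant under $\Ad\pi(G)$.
Indeed, such a state would give almost invariant vectors
for $\pi\otimes\overline\pi$ by \cite[Theorem 5.1]{Be}.

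%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Projections in tensor squares}

In this section we introduce the obstruction and prove Theorem \ref{explicit}.
A trace $\chi$ on a unital $C^*$-algebra $A$ gives
two states on $A\otimes_{\max}\overline A$:
\[
(\chi\otimes\overline\chi)(a\otimes\overline b)=\chi(a)\overline{\chi(b)},\qquad
\Omega_\chi(a\otimes\overline b)=\chi(ab^*).
\]
The second is the vector state of $1$ for the representation on $L^2(A,\chi)$
given by $(a\otimes\overline b)\xi=a\xi b^*$.

\begin{lem}\label{obstruction}
Let $\phi:A\to M_n(\JS_\omega)$ be a unital homomorphism and
let $\chi$ be the trace it induces on $A$.
If $p\in A\otimes_{\max}\overline A$ is a projection with
$(\chi\otimes\overline\chi)(p)=0$, then $\Omega_\chi(p)=0$.
\end{lem}
\begin{proof}
Put $B=M_n(\JS)$ and let $\tau$ be its trace.
The algebras $B_\omega$ and $\overline B_\omega$ commute
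in $(B\otimes\overline B)_\omega$,
and so $\phi$ and $\overline\phi$ give a homomorphism
\[
\Phi:A\otimes_{\max}\overline A\to
(B\otimes\overline B)_\omega\cong M_{n^2}(\JS_\omega).
\]
The trace induced by $\Phi$ is $\chi\otimes\overline\chi$.
Thus $\Phi(p)$ is a projection of trace zero, and hence $\Phi(p)=0$.
Since $B$ is nuclear, $\Omega_\tau$ is a state on $B\otimes\overline B$.
It defines a limit state on $(B\otimes\overline B)_\omega$,
whose composition with $\Phi$ is $\Omega_\chi$.
Therefore $\Omega_\chi(p)=0$.
\end{proof}

\begin{thm}\label{rigid}
Let $G$ be a Kazhdan group.
Any homomorphism $G\to U(M_n(\JS_\omega))$ is unitarily conjugate
to a homomorphism with range in $U(M_n(\C))$.
In particular, any homomorphism $G\to U(\JS_\omega)$ is scalar valued.
\end{thm}
\begin{proof}
Let $\phi:C^*(G)\to M_n(\JS_\omega)$ be the associated homomorphism,
let $\chi$ be the induced trace and let $\pi$ be its GNS representation.
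Let $p$ be the image of the Kazhdan projection $z_1$ under the homomorphism
$C^*(G)\to C^*(G)\otimes_{\max}\overline{C^*(G)}$, $g\mapsto g\otimes\overline g$.
As $\Omega_\chi(g\otimes\overline g)=1$ for all $g$, we have $\Omega_\chi(p)=1$.
Lemma \ref{obstruction} gives $(\chi\otimes\overline\chi)(p)>0$,
and so $\pi\otimes\overline\pi$ has a non-zero invariant vector.
Hence $\pi$ contains a finite dimensional irreducible representation $\sigma$.
Since $\pi$ vanishes on the kernel of $\phi$, we get $\phi(z_\sigma)\neq0$.

After a unitary conjugation, $\phi(z_\sigma)=1_k\oplus0_{n-k}$ with $k\geq1$,
and $\phi$ is block diagonal.
The first block factors through $z_\sigma C^*(G)\cong M_{\dim\sigma}$,
and so it is conjugate to a scalar representation.
The same holds for the second block by induction on $n$.
\end{proof}

\begin{cor}\label{noT}
If $G$ contains an infinite Kazhdan subgroup,
then any homomorphism $C^*_r(G)\to M_n(\JS_\omega)$ is zero.
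\end{cor}
\begin{proof}
Let $G_0$ be the subgroup.
By Theorem \ref{rigid}, a non-zero homomorphism would give
a unital finite dimensional representation of $C^*_r(G_0)$.
Then $G_0$ would be amenable, and hence finite.
\end{proof}

We apply this to the group
\[
G_7=\langle a_0,a_1,\dots,a_6\mid a_ia_{i+1}a_{i+3}=1,\ i\in\Z/7\Z\rangle.
\]
It is one of the $\widetilde A_2$-groups of \cite{CMSZ},
and it is shown there to be a cocompact lattice in $PGL_3(K)$,
where $K$ is the field of Laurent series over the field with two elements.
Being finitely generated and linear, $G_7$ is residually finite,
and it is exact by \cite{GHW}.
It has property (T) by \cite{CMS}, and
it satisfies the Baum-Connes conjecture by \cite{RRS,La}.
Its amenable radical is trivial by Margulis' normal subgroup theorem.
As $G_7$ is linear, it follows from \cite{BKKO} that
$C^*_r(G_7)$ is simple and has a unique trace.

\begin{lem}\label{K0}
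We have $K_0(C^*_r(G_7))=\Z[1]$.
\end{lem}
\begin{proof}
Let $X$ be the presentation complex, made of seven equilateral triangles.
The link of its vertex is the incidence graph of the Fano plane,
which has girth six.
So $X$ is non-positively curved and is a classifying space for $G_7$.
In particular $G_7$ is torsion free.
The cellular boundary map $\Z^7\to\Z^7$ from $2$-cells to $1$-cells
is a circulant matrix with eigenvalues $1+\zeta+\zeta^3$, where $\zeta^7=1$.
These have modulus $3$ or $\sqrt2$, and so $H_2(X)=0$.
As $X$ is two dimensional, $K_0(X)=\Z$ is generated by the class of a point.
The assembly map is an isomorphism and sends this class to $[1]$.
\end{proof}

\begin{thm}\label{explicit}
The algebra $D=C^*_r(G_7)\otimes\JS$ is
unital, simple, separable, exact and stably projectionless.
It has a unique trace, and this trace is Connes embeddable.
Any homomorphism $D\to M_n(\JS_\omega)$ is zero.
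\end{thm}
\begin{proof}
Simplicity, exactness and uniqueness of the trace come from the two factors.
The trace is Connes embeddable because $G_7$ is residually finite
and $\JS$ is nuclear.
By \cite[Theorem 6.7]{Ro}, $D$ has stable rank one,
and hence cancellation of projections.
Lemma \ref{K0} gives $K_0(D)=\Z[1]$, and so $D$ is stably projectionless.
The last assertion follows from Corollary \ref{noT}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{MF algebras}

In this section we prove Theorem \ref{MFexample}.
We write $G=G_7$ and keep the algebra $D$ of Theorem \ref{explicit}.
Finite dimensional representations of $G$ generate an MF algebra,
but we have no control over its projections.
We remove them by joining this algebra to $D$ along an interval.
The fiber in the interior is chosen so large that
the Kazhdan projections vanish there.
They then remain in the maximal tensor square, supported at two corners.

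\begin{lem}\label{Wass}
There are finite dimensional representations $\pi_n:G\to U(M_{d_n})$ such that
the induced homomorphism $\pi:C^*(G)\to\M=\prod_\omega M_{d_n}$
has the following properties.
\begin{enumerate}
\item The trace of $\pi(g)$ is zero for every $g\neq1$.
\item The algebra $A_0=\pi(C^*(G))$ has
no non-zero finite dimensional representation.
\end{enumerate}
\end{lem}
\begin{proof}
List the finite dimensional irreducible representations of $G$
as $\sigma_1,\sigma_2,\dots$.
Choose a decreasing sequence of finite index normal subgroups $N_n$
with trivial intersection such that
$[G:N_n]>n\sum_{i\leq n}(\dim\sigma_i)^2$.
Let $\pi_n$ be the representation obtained from $\ell^2(G/N_n)$
by removing the isotypic components of $\sigma_1,\dots,\sigma_n$.
The removed part has relative dimension less than $1/n$, which gives (1).
For each $i$ we have $\pi(z_{\sigma_i})=0$, which gives (2).
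\end{proof}

The next lemma is a case of the homotopy invariance of the MF property,
due to T. Shulman \cite{Sh} and modeled on D. Voiculescu's theorem \cite{V}.
We include a short proof based on the construction of \cite{CH}.

\begin{lem}\label{cylinder}
There is a faithful unital representation $\rho$ of $A_0$
on a separable Hilbert space $H$ with the following property.
For any separable $C^*$-algebra $B$ with $\rho(A_0)\subset B\subset B(H)$,
the algebra
\[
C=\{f\in C([0,1],B)\mid f(0)\in\rho(A_0)\}
\]
is MF.
\end{lem}
\begin{proof}
The algebra $\M$ acts faithfully on
the Hilbert space ultraproduct $H_\omega$ of the spaces $\C^{d_n}$.
A rank one operator on $H_\omega$ is represented by
a sequence of rank one operators, and so $K(H_\omega)\subset\M$.
Choose a separable closed $A_0$-invariant subspace $H\subset H_\omega$
on which $A_0$ acts faithfully, and let $\rho$ be this action.
Then $K(H)\subset\M$, and $ax=\rho(a)x$ and $xa=x\rho(a)$
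for $a\in A_0$ and $x\in K(H)$.

Let $(e_k)_k$ be an approximate unit of $K(H)$ which is quasicentral for $B$.
There is a homomorphism
\[
\theta:C_0((0,1])\otimes B\to K(H)_\omega\subset\M_\omega,\qquad
\theta(h\otimes b)=(h(e_k)b)_k.
\]
Any $f\in C$ is uniquely written as $f=\rho(a)+f'$
with $a\in A_0$ and $f'\in C_0((0,1])\otimes B$.
Since $\theta$ is an $A_0$-bimodule map,
$\Phi(f)=a+\theta(f')$ defines a homomorphism $\Phi:C\to\M_\omega$.
Compressing to $H$ and taking the weak limit along $\omega$ gives
a contraction $\M_\omega\to B(H)$.
It sends $\Phi(f)$ to $f(1)$, because $h(e_k)\to h(1)$ strongly.
Hence $\lVert\Phi(f)\rVert\geq\lVert f(1)\rVert$.

For $s\in[0,1]\cap\Q$, define an endomorphism $r_s$ of $C$ by $r_s(f)(t)=f(st)$.
Then $\lVert\Phi(r_s(f))\rVert\geq\lVert f(s)\rVert$.
So the homomorphisms $\Phi\circ r_s$ embed $C$ into
a product of copies of the MF algebra $\Phi(C)$.
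\end{proof}

\begin{thm}\label{MFexample}
There is a unital separable $C^*$-algebra $A$ with the following properties.
\begin{enumerate}
\item $A$ is MF.
Moreover, it has a unital embedding into $Q_\omega$ for which
the induced trace is integer valued on $K_0(A)$.
\item $A$ is a unital subalgebra of a stably projectionless $C^*$-algebra.
\item For any $n\in\N$, any homomorphism $A\to M_n(\JS_\omega)$ is zero.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\rho$ and $H$ be as in Lemma \ref{cylinder}.
By Lemma \ref{Wass} (2), $H$ is infinite dimensional,
and so we may regard $D$ as a unital subalgebra of $B(H)$.
We obtain two representations of $G$ on $H$:
\[
u^0_g=\rho(\pi(g))\in\rho(A_0),\qquad u^1_g=\lambda_g\otimes1\in D.
\]
Neither has a non-zero finite dimensional subrepresentation.
By Section \ref{T}, for $i=0,1$
no state on $B(H)$ is invariant under $\Ad u^i(G)$.
Hence there is a separable $C^*$-algebra $B\subset B(H)$,
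containing $\rho(A_0)$ and $D$,
which has no $\Ad u^i(G)$-invariant state for either $i$.
(If every separable subalgebra containing $u^i(G)$ had one,
a cluster point of their extensions would be an invariant state on $B(H)$.)
In particular $B$ has no trace.
Set
\[
A=\{f\in C([0,1],B)\mid f(0)\in\rho(A_0),\ f(1)\in D\}.
\]

(1) By Lemma \ref{cylinder} there is a unital embedding $\psi:A\to Q_\omega$.
Evaluation at $0$ gives a unital homomorphism
$\psi':A\to A_0\subset\M\subset Q_\omega$.
By Lemma \ref{Wass} (1), the trace induced by $\psi'$ is
the composition of a unital homomorphism $A\to C^*_r(G)$ with $\tau_G$.
So it is integer valued on $K_0(A)$ by Lemma \ref{K0}.
Take a non-zero projection $e\in Q_\omega$ of trace zero and
identify the corners of $e$ and $1-e$ with $Q_\omega$ coordinatewise.
Then $\psi\oplus\psi'$ is a unital embedding
which induces the same trace as $\psi'$.

(2) The algebra $A$ is contained in $E=\{f\in C([0,1],B)\mid f(1)\in D\}$.
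A projection $f\in M_n(E)$ is connected to the constant projection $f(1)$
by the path $s\mapsto f(s+(1-s)\,\cdot\,)$.
Since $D$ is stably projectionless, so is $E$.

(3) Let $\mu$, $T$ and $\kappa$ be as in Section \ref{T}.
Define central elements $h_0,h_1\in A$ by $h_0(t)=1-t$ and $h_1(t)=t$.
Then $h_iu^i_g$ belongs to $A$, and we have self-adjoint elements
\[
x_i=\sum_{g\in G}\mu(g)\,h_iu^i_g\otimes\overline{h_iu^i_g}
\in A\otimes_{\max}\overline A,\qquad i=0,1.
\]
We claim that the spectrum of $x_i$ lies in $[0,1-\kappa]\cup\{1\}$.
It suffices to check this in each irreducible representation $\Pi$.
There $h_1\otimes1$ and $1\otimes\overline{h_1}$ act as scalars $s,t\in[0,1]$.
Hence
\[
\Pi(f\otimes\overline{f'})=\alpha(f(s))\,\beta(\overline{f'(t)})
\]
for commuting unital representations $\alpha$ of the fiber $A(s)$
and $\beta$ of $\overline{A(t)}$.
If $h_i(s)h_i(t)=0$, then $\Pi(x_i)=0$.
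Otherwise both fibers contain $u^i(G)$,
the formula $v_g=\alpha(u^i_g)\beta(\overline{u^i_g})$ defines
a representation $v$ of $G$, and
\[
\Pi(x_i)=h_i(s)h_i(t)\,v(T).
\]
If $v$ has no invariant unit vector, then $0\leq\Pi(x_i)\leq1-\kappa$.
Suppose that $\xi$ is an invariant unit vector.
Then $\alpha(u^i_g)^*\xi=\beta(\overline{u^i_g})\xi$, and so
\[
\langle\alpha(u^i_gbu^{i*}_g)\xi,\xi\rangle
=\langle\alpha(b)\beta(\overline{u^i_g})\xi,\beta(\overline{u^i_g})\xi\rangle
=\langle\alpha(b)\xi,\xi\rangle\qquad\forall b\in A(s).
\]
Thus $A(s)$ has an $\Ad u^i(G)$-invariant state.
The fiber at any interior point is $B$, and so $s=i$.
In the same way $t=i$.
Then $\Pi(x_i)=v(T)$, and the claim follows.

By the claim, the powers $x_i^m$ converge to a projection $p_i$.
The algebra $A\otimes\overline A$ is contained in
$C([0,1]^2,B(H\otimes\overline H))$,
and $u^i\otimes\overline{u^i}$ has no non-zero invariant vector.
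So the image of $x_i$ in $A\otimes\overline A$ has norm at most $1-\kappa$,
and the image of $p_i$ is zero.
Consequently $(\chi\otimes\overline\chi)(p_i)=0$ for any trace $\chi$ on $A$.
On the other hand, $\chi$ vanishes on $C_0((0,1))\otimes B$,
because $B$ has no trace.
Hence $\Omega_\chi(x_i^m)=\chi(h_i^{2m})=\chi(h_i)$ for all $m$, and
\[
\Omega_\chi(p_0)+\Omega_\chi(p_1)=\chi(h_0+h_1)=1.
\]
By Lemma \ref{obstruction},
there is no unital homomorphism $A\to M_k(\JS_\omega)$ for any $k$.
This proves (3).
\end{proof}

\begin{rem}
The only projections in $A$ are $0$ and $1$,
as one sees by evaluating at $1$.
We do not claim that $K_0(A)=\Z$, that is,
the equivalences with scalar projections are found in $E$ and not in $A$.
Condition (2) is the form of stable projectionlessness
which passes to subalgebras, and hence the one which is necessary
for an embedding into $\JS_\omega$.
We do not decide here whether $D$ itself is MF.
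\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Right-angled Artin groups}

In this section we connect the regular representation of
a right-angled Artin group to the trivial one
inside a $\JS$-approximable algebra (Proposition \ref{path}).
The semicircular systems and the universal property used here
are those of \cite{MT}.
Modeling graph independence by overlapping tensor factors
is an idea from \cite{CC,MT}.

Let $\Lambda$ be a finite simple graph with vertex set $V$.
The right-angled Artin group $A_\Lambda$ and the monoid $A_\Lambda^+$ are
generated by $V$, subject to the commutation of adjacent vertices.
Let $L_v$ be the left translation by $v$ on $\ell^2(A_\Lambda^+)$.
These are isometries, and for $v\neq w$ they satisfy
\begin{equation}\label{CL}
\begin{aligned}
&L_vL_w=L_wL_v,\quad L_v^*L_w=L_wL_v^*&&\text{if $v,w$ are adjacent,}\\
&L_v^*L_w=0&&\text{otherwise.}
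\end{aligned}
\end{equation}
By \cite[Section 5]{CL}, the $C^*$-algebra $\mathcal{T}_\Lambda$ they generate
is universal for isometries satisfying \eqref{CL}.
It is the closed span of the elements $L_pL_q^*$ with $p,q\in A_\Lambda^+$.
The vector state $\tau$ of $\delta_1$ vanishes on $L_pL_q^*$ unless $p=q=1$.

Put $s_v=L_v+L_v^*$ and let $S_\Lambda$ be
the unital $C^*$-algebra generated by the $s_v$.
It is the reduced graph product of copies of $C([-2,2])$
with the semicircle law (\cite{CF}, \cite[Section 2]{MT}).
In particular $\tau$ is a faithful trace on $S_\Lambda$, and
$\tau(b_1b_2\dots b_k)=0$ whenever $b_j\in C^*(1,s_{v_j})$ has trace zero and
the word $v_1v_2\dots v_k$ is reduced.
Here reduced means that no two equal letters can be made consecutive
by exchanging consecutive adjacent vertices.

\begin{lem}\label{semicircular}
The algebra $S_\Lambda$ is $\JS$-approximable.
\end{lem}
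\begin{proof}
Let $\ell_{v,i}$, for $v\in V$ and $i\in\N$, be the creation operators
on the full Fock space $\mathcal{F}$ over $\ell^2(V\times\N)$.
Let $\mathcal{S}$ be the unital $C^*$-algebra generated by
the free semicircular elements $x_{v,i}=\ell_{v,i}+\ell_{v,i}^*$.
It is exact, being contained in $\mathcal{O}_\infty$.
A semicircular element is a continuous function of a Haar unitary,
and so $\mathcal{S}$ has a trace preserving embedding into $C^*_r(\F_\infty)$.
By Theorem \ref{free} and Lemma \ref{perm} (2),
all finite tensor powers of $\mathcal{S}$ are $\JS$-approximable.

Let $E$ be the set consisting of the singletons $\{v\}$ and
the pairs $\{v,w\}$ of distinct non-adjacent vertices.
Put $E_v=\{e\in E\mid v\in e\}$.
For $N\in\N$, define operators on $\mathcal{F}^{\otimes E}$ by
\[
X_{v,N}=\frac1{\sqrt N}\sum_{i=1}^N\prod_{e\in E_v}x_{v,i}^{(e)},\qquad
M_{v,N}=\frac1{\sqrt N}\sum_{i=1}^N\prod_{e\in E_v}\ell_{v,i}^{(e)},
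\]
where the superscript indicates the tensor factor.
Each $M_{v,N}$ is an isometry.
If $v,w$ are adjacent, then $E_v$ and $E_w$ are disjoint.
If $v\neq w$ are not adjacent,
then $M_{v,N}^*M_{w,N}=0$ because of the factor $\{v,w\}$.
So \eqref{CL} holds, and there is a representation $\pi_N$ of
$\mathcal{T}_\Lambda$ with $\pi_N(L_v)=M_{v,N}$.
As $M_{v,N}^*$ annihilates the vacuum vector,
the vacuum state pulls back to $\tau$.

Expanding the product in $X_{v,N}$, we get
\[
X_{v,N}-\pi_N(s_v)=\frac1{\sqrt N}\sum_{\emptyset\neq I\subsetneq E_v}\,
\sum_{i=1}^Na_{I,i}\,a_{E_v\setminus I,i}^*,\qquad
a_{I,i}=\prod_{e\in I}\ell_{v,i}^{(e)}.
\]
For non-empty $I$, the $a_{I,i}$ are isometries with orthogonal ranges.
So each inner sum has norm at most one, and
$\lVert X_{v,N}-\pi_N(s_v)\rVert\leq2^{\lvert E_v\rvert}N^{-1/2}$.
Since $X_{v,N}$ is in $\mathcal{S}^{\otimes E}$,
the sequence $(\pi_N)_N$ induces a unital trace preserving homomorphism
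$S_\Lambda\to(\mathcal{S}^{\otimes E})_\omega$.
Lemma \ref{perm} (1) completes the proof.
\end{proof}

\begin{prop}\label{path}
Every tensor power $S_\Lambda^{\otimes m}$ is $\JS$-approximable.
There are homomorphisms $\rho_t:A_\Lambda\to U(S_\Lambda)$, $t\in[0,1]$,
such that $t\mapsto\rho_t(g)$ is norm continuous for each $g$,
$\rho_0$ is trivial, and $\tau(\rho_1(g))=0$ for all $g\neq1$.
\end{prop}
\begin{proof}
We have $S_\Lambda^{\otimes m}=S_{\Lambda'}$,
where $\Lambda'$ is the join of $m$ copies of $\Lambda$.
So the first assertion follows from Lemma \ref{semicircular}.
Let $h:[-2,2]\to[0,1]$ be the distribution function of the semicircle law.
Since $s_v$ and $s_w$ commute for adjacent $v,w$,
we can define $\rho_t$ by $\rho_t(v)=\exp(2\pi\sqrt{-1}\,t\,h(s_v))$.
Each $\rho_1(v)$ is a Haar unitary.
Any $g\neq1$ has the form $v_1^{n_1}v_2^{n_2}\dots v_k^{n_k}$
with $k\geq1$, $n_j\neq0$ and $v_1v_2\dots v_k$ reduced.
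Hence $\tau(\rho_1(g))=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Virtually special groups}

In this section we prove Theorem \ref{special}.
A group $G$ is virtually compact special if a finite index subgroup is
the fundamental group of a compact special cube complex.
We use two facts about such groups.
By \cite{HW}, $G$ has a finite index subgroup which is
a retract of a finite index subgroup of some $A_\Lambda$.
Also, $G$ is good in the sense of Serre and
has finite virtual cohomological dimension
(\cite[Proposition 3.8]{MZ}, \cite{Sc}).
When $G$ is torsion free, its cohomological dimension is therefore finite.
By goodness the same is true of the profinite completion $\widehat G$,
and so $\widehat G$ is torsion free.

By a Bieberbach group we mean
a finitely generated torsion free virtually abelian group.
Such a group acts freely, properly and cocompactly by isometries on some $\R^d$.
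K. Schreve \cite{Sc}, following P. Linnell and T. Schick \cite{LS},
proved the next lemma with torsion free elementary amenable groups
in place of Bieberbach groups.
We need the quotient to be finite dimensional, and we adapt their argument.

\begin{lem}\label{factor}
Let $G$ be a torsion free virtually compact special group.
Any homomorphism from $G$ to a finite group
factors through a Bieberbach quotient of $G$.
\end{lem}
\begin{proof}
Let us say that a group has (B) when it satisfies the conclusion.
Subgroups and finite products of Bieberbach groups are Bieberbach groups.
It follows that (B) passes to retracts and to finite index subgroups.

We first prove (B) for $A_\Lambda$, by induction on the number of vertices.
Let $q:A_\Lambda\to P$ be a homomorphism to a finite group.
Choose a vertex $v$ and put $A_1=A_{\Lambda\setminus\{v\}}$.
By induction $q|A_1$ factors through a Bieberbach quotient $\Gamma_1$.
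The group $\Gamma_1$ acts by conjugation on the finite set
$X=\{q(ava^{-1})\mid a\in A_1\}\subset P$, and hence on the free group $\F(X)$.
The kernel $R$ of the canonical map $\F(X)\to P$ is $\Gamma_1$-invariant.
The group $\Gamma_0=\F(X)/[R,R]$ is virtually abelian,
and it is torsion free by \cite{Hi}.
A finite index subgroup of $\Gamma_1$ acts trivially on $\Gamma_0$,
and so $\Gamma_0\rtimes\Gamma_1$ is a Bieberbach group.
The neighbors of $v$ fix $q(v)\in X$.
Therefore $A_1\to\Gamma_1$ extends to a homomorphism
$A_\Lambda\to\Gamma_0\rtimes\Gamma_1$
which sends $v$ to the generator $q(v)$ of $\Gamma_0$.
Its composition with the canonical map $\Gamma_0\rtimes\Gamma_1\to P$ is $q$.

Now let $N$ be a finite index normal subgroup of $G$.
We must find a normal subgroup $K\subset N$ with $G/K$ a Bieberbach group.
By shrinking $N$, we may assume that $N$ has (B).
Put $l=[G:N]$ and let $\overline N$ be the closure of $N$ in $\widehat G$.
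The set $\{x^l\mid x\in\widehat G\setminus\overline N\}$ is compact
and does not contain $1$.
So there is a finite index normal subgroup $N_1\subset N$ of $G$ such that
$g^l\in N_1$ implies $g\in N$.
Choose $K_0\subset N_1$, normal in $N$, with $N/K_0$ a Bieberbach group.
Let $K$ be the intersection of the finitely many $G$-conjugates of $K_0$.
Then $N/K$ is a Bieberbach group, and
$G/K$ is finitely generated and virtually abelian.
Suppose that $gK$ has finite order.
Then $g^lK$ is a torsion element of $N/K$, and so $g^l\in K\subset N_1$.
Hence $g\in N$, and so $g\in K$.
\end{proof}

For a finite group $F$, let $F^{*m}$ be the join of $m$ copies of $F$.
Its points are formal sums $\sum_{j=1}^mt_jf_j$
with $t_j\geq0$, $\sum_jt_j=1$ and $f_j\in F$,
where $f_j$ is ignored when $t_j=0$.
It is an $(m-2)$-connected finite complex
on which $F$ acts freely by left translation.
Although all orbits have $\lvert F\rvert$ points,
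the following lemma shows that no denominators appear in the range of the trace.

\begin{lem}\label{join}
Let $\Gamma$ be a Bieberbach group acting on $\R^d$ as above and
let $q:\Gamma\to F$ be a homomorphism to a finite group.
Put $Y=F^{*(d+2)}$ and let $\nu$ be
an $F$-invariant probability measure on $Y$ with full support.
Let $\tau_\nu$ be the trace on $C(Y)\rtimes\Gamma$ given by
$\tau_\nu(au_\gamma)=\delta_{\gamma,1}\int a\,d\nu$.
Then there is a unital trace preserving embedding $C(Y)\rtimes\Gamma\to\JS$.
\end{lem}
\begin{proof}
A finite index abelian subgroup of $\Gamma$ acts trivially on $Y$.
So the crossed product is subhomogeneous,
and hence it is nuclear and satisfies the UCT.
The trace $\tau_\nu$ is faithful.
By Theorem \ref{existence}, it suffices to show that
$\tau_\nu(z)\in\Z$ for every $z\in K_0(C(Y)\rtimes\Gamma)$.

Let $\lambda$ be the representation of $\Gamma$ on $\ell^2(F)$
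by left translation.
For $y\in Y$, represent $C(Y)$ on $\ell^2(F)$ by
$\ep_y(a)\delta_f=a(fy)\delta_f$.
This gives a homomorphism
\[
\hat\ep_y:C(Y)\rtimes\Gamma\to B(\ell^2(F))\otimes C^*_r(\Gamma),\qquad
au_\gamma\mapsto\ep_y(a)\lambda_\gamma\otimes u_\gamma,
\]
and $\tau_\nu=\int(\tr\otimes\tau_\Gamma)\circ\hat\ep_y\,d\nu(y)$,
where $\tr$ is the normalized trace.
As $Y$ is path connected, $K_0(\hat\ep_y)$ does not depend on $y$.
Fix $y$ and let $\xi\in KK^\Gamma(C(Y),\C)$ be
the class of $(\ell^2(F),\ep_y,0)$.
Writing $j$ for the descent map, we have
\begin{equation}\label{tr}
\tau_\nu(z)=\lvert F\rvert^{-1}\tau_\Gamma(z\otimes j(\xi)).
\end{equation}

We claim that $\xi=\eta\otimes[\lambda]$ for some $\eta\in KK^\Gamma(C(Y),\C)$,
where $[\lambda]\in KK^\Gamma(\C,\C)$.
Since $\Gamma$ is amenable and $\R^d$ is its universal proper space,
the inflation map
\[
p^*:KK^\Gamma(\,\cdot\,,\,\cdot\,)\to RKK^\Gamma(\R^d;\,\cdot\,,\,\cdot\,),
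\]
which respects Kasparov products, is an isomorphism
(\cite{Ka,HK}, \cite[Sections 7 and 8]{MN}).
A $\Gamma$-map $w:\R^d\times F\to Y$ defines a class
$[w]\in RKK^\Gamma(\R^d;C(Y),\C)$:
the module is $C_0(\R^d,\ell^2(F))$, the operator is zero,
and $a\in C(Y)$ acts by multiplication by $a\circ w$.
This class depends only on the $\Gamma$-homotopy class of $w$.
The spaces $\R^d$ and $\R^d\times F$ are
free $\Gamma$-CW complexes of dimension $d$, and $Y$ is $d$-connected.
Hence there is a $\Gamma$-map $s:\R^d\to Y$, and the $\Gamma$-maps
\[
w_0(e,f)=fy,\qquad w_1(e,f)=s(e)
\]
are $\Gamma$-homotopic.
We have $[w_0]=p^*(\xi)$ and $[w_1]=[s]\otimes p^*([\lambda])$,
where $[s]$ is the class of $C_0(\R^d)$ with $a$ acting by $a\circ s$.
So $\eta=(p^*)^{-1}([s])$ proves the claim.

The class $j([\lambda])$ is induced by
$u_\gamma\mapsto\lambda_\gamma\otimes u_\gamma$,
and so it multiplies the values of $\tau_\Gamma$ on $K_0$ by $\lvert F\rvert$.
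Now \eqref{tr} gives $\tau_\nu(z)=\tau_\Gamma(z\otimes j(\eta))$.
This is an integer, because $\Gamma$ is torsion free and
satisfies the Baum-Connes conjecture (\cite{HK}, \cite[Section 6.3]{Va}).
\end{proof}

\begin{prop}\label{patch}
Let $G$ be a torsion free virtually compact special group.
For some finite graph $\Lambda$ and $m\in\N$,
there is a unital trace preserving embedding
$C^*_r(G)\to\JS\otimes S_\Lambda^{\otimes m}$.
\end{prop}
\begin{proof}
Choose a finite index normal subgroup $N$ of $G$
which is contained in some $A_\Lambda$, and put $F=G/N$.
By Lemma \ref{factor}, the map $G\to F$ factors through
a Bieberbach quotient $\gamma:G\to\Gamma$.
Let $d$, $Y$ and $\nu$ be as in Lemma \ref{join} and put $m=d+2$.
Choose a set-theoretic section $\iota:F\to G$ and set
\[
c(g,f)=\iota(gf)^{-1}g\,\iota(f)\in N,\qquad g\in G,\ f\in F.
\]
Then $c(gg',f)=c(g,g'f)c(g',f)$.
Let $\rho_t$ be as in Proposition \ref{path} and put $r(t)=\min\{mt,1\}$.
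For $y=\sum_jt_jf_j\in Y$, define
\[
W_g(y)=\bigotimes_{j=1}^m\rho_{r(t_j)}(c(g,f_j))\in U(S_\Lambda^{\otimes m}).
\]
Since $\rho_0$ is trivial, $W_g$ is well-defined and continuous on $Y$.
It satisfies $W_{gg'}(y)=W_g(g'y)W_{g'}(y)$.
Let $\Gamma$ act trivially on $S_\Lambda^{\otimes m}$ and put
\[
U_g=u_{\gamma(g)}W_g\in
C(Y,S_\Lambda^{\otimes m})\rtimes\Gamma
=(C(Y)\rtimes\Gamma)\otimes S_\Lambda^{\otimes m}.
\]
Because $W_gu_{\gamma(g')}=u_{\gamma(g')}W_g(g'\,\cdot\,)$,
we have $U_gU_{g'}=U_{gg'}$.

We show that $U_g$ has trace zero for $g\neq1$.
This is clear when $\gamma(g)\neq1$.
When $\gamma(g)=1$, the element $g$ is in $N$,
and $c(g,f)=\iota(f)^{-1}g\,\iota(f)\neq1$ for every $f$.
For each $y\in Y$ there is $j$ with $t_j\geq1/m$, and
the $j$-th factor of $W_g(y)$ is then $\rho_1(c(g,f_j))$, which has trace zero.
Hence $W_g(y)$ has trace zero for all $y$, and so does $U_g$.

The product of faithful traces is faithful on the minimal tensor product.
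Therefore the $C^*$-algebra generated by the $U_g$ is isomorphic to
its image in the GNS representation, which is $C^*_r(G)$.
We conclude by Lemma \ref{join}.
\end{proof}

\begin{thm}\label{special}
For a virtually compact special group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is torsion free.
\item $C^*_r(G)$ is $\JS$-approximable.
\item $C^*_r(G)$ embeds into $\JS_\omega$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) follows from Proposition \ref{patch},
Proposition \ref{path} and Lemma \ref{perm} (2).
(2)$\Rightarrow$(3) holds because $\tau_G$ is faithful.
Finally, a non-trivial finite subgroup gives a projection
in $C^*_r(G)$ other than $0$ and $1$, and so (3) implies (1).
\end{proof}

\begin{cor}\label{universal}
Let $G$ be a torsion free virtually compact special group containing $\F_2$.
A separable $C^*$-algebra embeds into $C^*_r(G)_\omega$
if and only if it embeds into $\JS_\omega$.
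In particular, the reduced $C^*$-algebra of an infinite Kazhdan group
does not embed into $C^*_r(G)_\omega$.
\end{cor}
\begin{proof}
By \cite[Section 6.3]{Rnccw}, $\JS$ embeds unitally into $C^*_r(\F_\infty)$,
and hence into $C^*_r(G)$.
By Theorem \ref{special}, $C^*_r(G)$ embeds into $\JS_\omega$.
A diagonal argument gives the first assertion,
and Corollary \ref{noT} gives the second.
\end{proof}

\begin{rem}
By \cite{A}, hyperbolic groups acting properly and cocompactly
on CAT(0) cube complexes are virtually compact special.
These include the fundamental groups of all closed hyperbolic $3$-manifolds.
In the language of continuous logic,
the reduced $C^*$-algebras of the latter groups all have
the same universal theory as $\JS$ and $C^*_r(\F_2)$.
Torsion free cocompact lattices in $Sp(2,1)$ are also
hyperbolic and residually finite, but they have property (T),
and so their reduced $C^*$-algebras have a different universal theory.
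\end{rem}

\end{document}
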